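\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOtilde}{\tilde{\mathcal{O}}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\cand}{\mathsf{cand}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\bin}{\mathsf{in}}
\newcommand{\bout}{\mathsf{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal Heaviest Induced Ancestors by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Heaviest Induced Ancestors (HIA) problem concerns two rooted trees of size at most~$n$, with labelled leaves and with node weights that grow away from the root.
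A query names one node of each tree and asks for ancestors of these two nodes that have a common label below them and are as heavy as possible in total.
Charalampopoulos, Dudek, Gawrychowski, and Pokorski [CPM 2023] showed that $\cOtilde(n)$ space and preprocessing time suffice for $\cO(\log n/\log\log n)$-time queries, which is optimal in this much space.

We give a short and elementary proof of their theorem.
Our data structure consists of plain arrays and a lowest common ancestor structure for each tree.
For any $2\le b\le n$, it takes $\cO(nb\log_b n)$ space and deterministic construction time, and answers a query by reading at most four candidate labels from each of $\cO(\log_b n)$ arrays.
In particular, $\cO(n\log^{1+\epsilon}n)$ space is enough for the optimal query time.
\end{abstract}

\section{Introduction}

Many text indexes cut the text at selected positions and keep two tries, one for what precedes each cut and one for what follows it.
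Finding a longest match that crosses a cut then means optimizing over both tries at once.
Gagie, Gawrychowski, and Nekrich~\cite{GGN} isolated this task as a problem on trees.

A rooted tree is \emph{weighted} if every node $x$ has a weight $w(x)$ and every child is heavier than its parent.
It is \emph{labelled} if its leaves carry pairwise distinct labels.
Each node counts as its own ancestor and descendant.

\begin{definition}
Nodes $x\in T_1$ and $y\in T_2$ of two labelled trees are \emph{induced} by a label $\ell$ if each of them has a descendant labelled $\ell$.
They are \emph{induced} if this holds for some $\ell$.
\end{definition}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Heaviest Induced Ancestors} (HIA)\\
\textbf{Input:} Weighted and labelled rooted trees $T_1$ and $T_2$, each with at most $n$ nodes.\\
\textbf{Query:} For $u\in T_1$ and $v\in T_2$, find an ancestor $u'$ of $u$ and an ancestor $v'$ of $v$ that are induced and maximize $w(u')+w(v')$.
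\end{minipage}}

\subparagraph{Previous results and our contribution.}
The first solutions~\cite{GGN} were improved by Abedin et al.~\cite{AHGT}; see Table~\ref{tab:results}.
Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP} achieved constant query time in $\cO(n^{1+\epsilon})$ space, and proved that $\cOtilde(n)$ space forces $\Omega(\log n/\log\log n)$ query time.\footnote{We write $\cOtilde(n)$ for $n\log^{\cO(1)}n$. Throughout, $\epsilon\in(0,1)$ is an arbitrary constant.}
The matching upper bound is due to Charalampopoulos, Dudek, Gawrychowski, and Pokorski.

\begin{theorem}[\cite{CDGP}]\label{thm:main}
HIA queries can be answered in $\cO(\log n/\log\log n)$ time by a data structure whose size and construction time are $\cOtilde(n)$.
\end{theorem}

Their proof splits both trees into heavy trees, splits these into branches, and moves through pairs of heavy trees with two pointers.
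Pairs of branches are found through a deterministic dictionary and hold staircases of points with predecessor and range maximum structures.
The predecessor searches are then sped up by the word-RAM fractional cascading of Shi and J\'aJ\'a~\cite{SJ}, on a product graph whose degree must first be reduced by gadgets.

We give a proof that uses none of these components.
The only result it imports is that lowest common ancestors can be found in constant time.
The same proof yields a whole tradeoff.

\begin{theorem}\label{thm:tradeoff}
For every integer $b$ with $2\le b\le n$, HIA queries can be answered in $\cO(\log_b n)$ worst-case time by a deterministic data structure whose size and construction time are $\cO(nb\log_b n)$.
\end{theorem}

Theorem~\ref{thm:main} is the case $b=\max\{2,\lceil\log^{\epsilon}n\rceil\}$.
The choice $b=2$ gives $\cO(\log n)$-time queries in $\cO(n\log n)$ space, and $b=\lceil n^{\epsilon}\rceil$ recovers the constant-time result of~\cite{CGP}.

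\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Size} & \textbf{Query time} & \textbf{Source}\\ \hline
$\cOtilde(n)$ & $\Omega(\log n/\log\log n)$ & \cite{CGP}\\ \hline
$\cO(n)$ & $\cO(\log^2 n/\log\log n)$ & \cite{AHGT}\\ \hline
$\cO(n\log n)$ & $\cO(\log n\log\log n)$ & \cite{AHGT}\\ \hline
$\cO(n\log^2 n)$ & $\cO(\log n)$ & outlined in \cite{GGN}\\ \hline
$\cOtilde(n)$ & $\cO(\log n/\log\log n)$ & \cite{CDGP}\\ \hline
$\cO(n^{1+\epsilon})$ & $\cO(1)$ & \cite{CGP}; also Theorem~\ref{thm:tradeoff}\\ \hline
$\cO(n\log n)$ & $\cO(\log n)$ & Theorem~\ref{thm:tradeoff}\\ \hline
$\cO(n\log^{1+\epsilon}n)$ & $\cO(\log n/\log\log n)$ & Theorem~\ref{thm:tradeoff}\\ \hline
\end{tabular}
\caption{Bounds for the HIA problem, with sizes in words.}
\label{tab:results}
\end{table}

\subparagraph{Applications of HIA.}
HIA queries serve mainly to compute longest common substrings (LCS), for instance between a pattern and an LZ77-compressed text~\cite{GGN}; see also~\cite{AHGT}.
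As an example, take two strings of length at most $n$, one static and one subject to substitutions.
Given an HIA structure with query time $Q$, size $M$, and construction time $P$, their LCS can be maintained in $\cO(Q+\log\log n)$ time per substitution and $\cO(M+n\log n)$ space, after $\cO(P+n\log^2 n)$ preprocessing time~\cite[Section~3 of the full version]{CGP}.
Theorem~\ref{thm:tradeoff} thus sharpens the $\cOtilde(n)$ bounds in the corresponding corollary of~\cite{CDGP}.

\begin{corollary}
In this setting, $\cO(n\log^2 n)$ preprocessing time and $\cO(n\log^{1+\epsilon}n)$ space suffice to update the LCS in $\cO(\log n/\log\log n)$ time per substitution.
\end{corollary}

\subparagraph{Tree decompositions.}
A heavy path, or a heavy tree, can have many subtrees hanging from it in different places, which is why~\cite{GGN,CDGP} have to search inside each piece.
Our pieces, called \emph{cells}, touch the rest of the tree in at most two nodes.
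Such pieces are classical: they are the clusters of Frederickson~\cite{Fre} and of the micro-macro decomposition~\cite{ASS}.
Brodal and Mampentzidis~\cite{BM} compute the triplet distance by decomposing one tree hierarchically into pieces of this kind and contracting the other tree to the labels of each piece.
A similar combination, centroid decomposition with ``virtual trees'', is folklore for offline problems in programming contests.
We use this pattern with fan-out about $b$.

The closest HIA structure is the $\cO(n^{1+\epsilon})$-size one of~\cite{CGP}, which already samples leaves and tabulates information for the samples.
It reduces a query to \emph{two} queries on smaller instances.
This is affordable at constant recursion depth, but not at depth $\log n/\log\log n$.
Our queries do not branch.

\subparagraph{Our techniques.}
We look for the label that induces the answer to a query $(u,v)$.
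Sampling the labels of $T_1$ more and more densely gives a shrinking sequence of cells around $u$.
Each label is dealt with at the step in which it is sampled or drops out of the cell.
We cut $T_2$ into cells by the same rule, using as the sample all labels not yet dealt with.
This set shrinks, so the cell of $v$ only grows and can be followed with one pointer per step.
These pointers play the role of the downpointers in range trees~\cite{Wil}, the elementary precursor of fractional cascading~\cite{CG}.

A label dealt with in a given step is reached from $u$ through one of the two ends of its cell, and likewise from $v$.
This gives four groups of labels, reminiscent of the four cases in~\cite{CDGP}.
The key point is that here the best label of a group depends only on the two cells, and not on where $u$ and $v$ lie in them.
We can therefore store it, and no search remains.

\section{Preliminaries}\label{sec:prelim}

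We work in the word RAM, where a weight occupies $\cO(1)$ words and weights can be added and compared in constant time.
A node is \emph{below} $x$ if it is a descendant of $x$, and \emph{strictly below} $x$ if it also differs from $x$.
Let $L$ be the set of labels that occur in both trees.
We assume $L\neq\emptyset$, since otherwise no pair is induced.
From now on, a \emph{label} is an element of $L$, and we identify it with its leaf in whichever tree is being discussed.

\subparagraph{Lowest common ancestors.}
A rooted tree can be preprocessed deterministically in linear time and space so that the lowest common ancestor $\LCA(x,y)$ of any two nodes can be found in constant time~\cite{HT}.
This also tells us whether $x$ is below $y$.

\subparagraph{Scores.}
For $u\in T_1$, $v\in T_2$, and $\ell\in L$, let
\[
  \score_{u,v}(\ell)=w(\LCA(u,\ell))+w(\LCA(v,\ell)).
\]
Ancestors $u'$ of $u$ and $v'$ of $v$ are induced by $\ell$ exactly when they are ancestors of $\LCA(u,\ell)$ and $\LCA(v,\ell)$, respectively.
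The heaviest such pair is $(\LCA(u,\ell),\LCA(v,\ell))$.
To answer a query it is therefore enough to find a label of maximum score, and then ask two LCA queries in the input trees.
We will not use the monotonicity of the weights again.

\subparagraph{Binary trees.}
Replace each node with $d>2$ children by a path of $d-1$ copies of the same weight, distribute the children so that each copy has two, and identify the node with its top copy.
This at most doubles the size of the tree.
Contracting the paths restores the original tree and maps lowest common ancestors to lowest common ancestors, so no score changes.
Hence we may assume that every node has at most two children.

\section{An \texorpdfstring{$\cO(nb\log_b n)$}{O(nb log n / log b)}-size Data Structure with \texorpdfstring{$\cO(\log_b n)$}{O(log n / log b)} Query Time}

Let $T$ be either of the two trees and let $X\subseteq L$.
An \emph{$X$-fork} is a node with two children, each of which has a label of $X$ below it.
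Cut the edges from every $X$-fork to its children, and call the resulting connected components the \emph{$X$-cells} of $T$.
If $Y\subseteq X$, then every $Y$-fork is an $X$-fork, so
\begin{equation}\label{eq:nested}
  \text{every $X$-cell is contained in a $Y$-cell.}
\end{equation}
The only $\emptyset$-cell is $T$ itself.
For $X\neq\emptyset$, a cell has the shape shown in Figure~\ref{fig:cell}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,dot/.style={fill,circle,inner sep=1.4pt}]
  \filldraw[fill=black!12] (0,0) -- (-3.5,-4) -- (-1.2,-4) -- (0,-2.4) -- (1.2,-4) -- (3.5,-4) -- cycle;
  \draw (-1.2,-4) -- (1.2,-4);
  \draw[thick] (5.5,-4) -- (2,1) -- (0,0) -- (0,-4);
  \draw[thick] (0,-1.3) -- (-1.7,-3);
  \node[dot,label=above left:{$t$}] at (0,0) {};
  \node[dot,label=right:{$p$}] at (0,-2.4) {};
  \node[dot,label=below:{$u$}] at (-1.7,-3) {};
  \node[dot,label=below:{$\ell$}] at (0,-4) {};
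  \node[dot,label=below:{$\ell'$}] at (5.5,-4) {};
  \node[dot] at (0,-1.3) {};
  \node[dot] at (2,1) {};
  \node at (1.9,-3.3) {$C$};
\end{tikzpicture}
\caption{A cell $C$ (shaded) with top node $t$ and pivot $p$. For every $u\in C$ we have $\LCA(u,\ell)=\LCA(u,p)$ and $\LCA(u,\ell')=\LCA(p,\ell')$.}
\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:cells}
Let $X\neq\emptyset$ and let $C$ be an $X$-cell with top node $t$.
Exactly one node $p\in C$, called the \emph{pivot} of $C$, is an $X$-fork or a label of $X$.
The cell consists of the nodes that are below $t$ but not strictly below $p$.
There are $2|X|-1$ cells.
\end{lemma}
\begin{proof}
Since $t$ is the root or a child of an $X$-fork, some labels of $X$ lie below it.
Let $p$ be their lowest common ancestor, which is a label of $X$ or an $X$-fork.
Every $X$-fork below $t$ is the lowest common ancestor of two of these labels, so it is below $p$, as are the labels themselves.
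Hence the edges cut in the subtree of $t$ all lie in the subtree of $p$, and they include all edges from $p$ to its children.
This gives the description of $C$ and the uniqueness of $p$.

The paths from the root to $X$ form a binary tree with $|X|$ leaves, whose nodes with two children are the $X$-forks.
So there are $|X|-1$ forks and $2|X|-1$ pivots.
\end{proof}

The next lemma says what happens to the scores when a query node is moved to the pivot of its cell.

\begin{lemma}\label{lem:shift}
Let $X\neq\emptyset$, let $u$ be a node of an $X$-cell $C$ with pivot $p$, and let $\ell$ be a label that belongs to $X$ or lies outside $C$. Then
\[
  w(\LCA(u,\ell))-w(\LCA(p,\ell))=
  \begin{cases}
    w(\LCA(u,p))-w(p) & \text{if $\ell$ is below $p$,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{lemma}
\begin{proof}
If $\ell$ is below $p$, then $\LCA(p,\ell)=p$, and $\LCA(u,\ell)=\LCA(u,p)$ because $u$ is not strictly below $p$.
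Otherwise $\ell\notin C$, since $C$ contains no label of $X$ other than possibly $p$.
By Lemma~\ref{lem:cells}, $\ell$ is then not below the top node $t$ of $C$.
Both $u$ and $p$ are below $t$, so $\LCA(u,\ell)=\LCA(t,\ell)=\LCA(p,\ell)$.
\end{proof}

We now decompose $T_1$.
Number the labels $1,\dots,m$ from left to right in $T_1$, and let $h=\cO(\log_b n)$ be the least integer with $b^h>m$.
For $0\le j\le h$, let $X_j$ be the set of labels divisible by $b^j$; it is empty only for $j=h$.
The \emph{level-$j$ cells} are the $X_j$-cells of $T_1$, and we regard cells of different levels as different objects.
For a level-$j$ cell $C$, let
\[
  S(C)=\{\ell\in L : \ell\in C \text{ and } \ell\notin X_j\}.
\]
If $j<h$, then $X_{j+1}\subseteq X_j$, so by~\eqref{eq:nested} the cell $C$ lies in a level-$(j+1)$ cell $C^+$, and $S(C)\subseteq S(C^+)$.
We have $S(C)=L$ for the single level-$h$ cell, and $S(C)=\emptyset$ for every level-$0$ cell.

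\begin{lemma}\label{lem:sizes}
For $j<h$ there are fewer than $2m/b^j$ level-$j$ cells.
For $j\le h$, every level-$j$ cell $C$ satisfies $|S(C)|<2b^j$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cells}, as $|X_j|\le m/b^j$.
The second holds for $j=h$ because $m<b^h$.
For $j<h$, the set $S(C)$ consists of the labels below the top node of $C$ but not below its pivot.
This is an interval with a subinterval removed, that is, a union of at most two intervals.
Neither contains a multiple of $b^j$, so each has fewer than $b^j$ elements.
\end{proof}

\subsection{Tables and Queries}

\subparagraph{The tables.}
We keep a table for every cell $C$ of level $j<h$ with $S(C^+)\neq\emptyset$.
It is responsible for the labels in $R(C)=S(C^+)\setminus S(C)$, and it has one entry for each $S(C^+)$-cell $D$ of $T_2$.
Let $p\in T_1$ and $q\in T_2$ be the pivots of $C$ and $D$.
Split $R(C)$ into four \emph{groups}, according to whether a label is below $p$ and whether it is below $q$.
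The entry stores:
\begin{itemize}
  \item $\cand[C,D]$, which holds one label of maximum $\score_{p,q}$ from each nonempty group;
  \item $\nxt[C,D]$, the $S(C)$-cell of $T_2$ that contains $D$, which exists by~\eqref{eq:nested}.
\end{itemize}
For each cell $C$ of each level, we number the $S(C)$-cells of $T_2$ consecutively and refer to them only by these numbers.
Every table is thus an array with $\cO(1)$ words per entry.
We also store the cell of every node of $T_1$ on every level, the $L$-cell of every node of $T_2$, and a bit for every $C$ that tells whether $S(C)=\emptyset$.

By Lemmas~\ref{lem:cells} and~\ref{lem:sizes}, level $j$ has fewer than $2m/b^j$ tables, each with fewer than $4b^{j+1}$ entries.
This makes fewer than $8mb$ entries per level, so the total size is $\cO(nbh)$.

\begin{lemma}\label{lem:cand}
If $R(C)\neq\emptyset$, then for all $u\in C$ and $v\in D$, some label in $\cand[C,D]$ maximizes $\score_{u,v}$ over $R(C)$.
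\end{lemma}
\begin{proof}
Let $\ell\in R(C)$.
As $\ell\notin S(C)$, it belongs to $X_j$ or lies outside $C$, so Lemma~\ref{lem:shift} applies to it in $T_1$ with $X=X_j$.
As $\ell\in S(C^+)$, the lemma also applies in $T_2$, to the node $v\in D$ with $X=S(C^+)$.
Adding the two identities shows that $\score_{u,v}(\ell)-\score_{p,q}(\ell)$ is the same for all labels $\ell$ of one group.
Hence the label stored for a group maximizes $\score_{u,v}$ over that group.
\end{proof}

\subparagraph{Answering a query.}
Algorithm~\ref{alg:query} reads at most one table entry per level and returns the best candidate it has seen.

\begin{algorithm}[ht]
\DontPrintSemicolon
$K\gets\emptyset$\;
$D\gets$ the $L$-cell of $T_2$ that contains $v$\;
\For{$j\gets h-1,h-2,\dots,0$}{
  $C\gets$ the level-$j$ cell that contains $u$\;
  $K\gets K\cup\cand[C,D]$\;
  \lIf{$S(C)=\emptyset$}{\textbf{break}}
  $D\gets\nxt[C,D]$\;
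}
\Return{\textup{a label in $K$ of maximum $\score_{u,v}$}}\;
\caption{Finding a label of maximum score for the query $(u,v)$.}
\label{alg:query}
\end{algorithm}

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns a label that maximizes $\score_{u,v}$ over $L$, in $\cO(h)$ time.
\end{lemma}
\begin{proof}
Let $C_j$ be the level-$j$ cell that contains $u$, so that $C_j^+=C_{j+1}$ and
\[
  L=S(C_h)\supseteq S(C_{h-1})\supseteq\dots\supseteq S(C_0)=\emptyset.
\]
Iteration $j$ is executed exactly when $S(C_{j+1})\neq\emptyset$.
At its start, $D$ is the $S(C_{j+1})$-cell that contains $v$: this is true for $j=h-1$ and is preserved by the definition of $\nxt$.
A label of maximum score belongs to $S(C_{j+1})\setminus S(C_j)=R(C_j)$ for some $j$.
By Lemma~\ref{lem:cand}, iteration $j$ adds a label of the same score to $K$.
Finally, $K$ is a list of at most $4h$ labels, and each score takes two LCA queries to evaluate.
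\end{proof}

\subsection{Construction}

Each level of cells of $T_1$, with its pivots, its sets $S(C)$, and the map $C\mapsto C^+$, can be computed from the definitions in $\cO(n)$ time by traversing $T_1$.
Afterwards we can test whether $\ell\in S(C)$ in constant time.
It remains to fill each table in time proportional to its length.

For $X\neq\emptyset$, let $T_2/X$ be the tree obtained from $T_2$ by contracting every $X$-cell to its pivot.
Its leaves are the labels of $X$, and its internal nodes are the $X$-forks.
Each fork has two children in $T_2/X$, one below each of its children in $T_2$.
In particular, one pivot is below another in $T_2/X$ exactly when this is so in $T_2$.

\begin{lemma}\label{lem:build}
Let $C$ be a cell that has a table.
Given $U=T_2/S(C^+)$, we can compute this table, and also $T_2/S(C)$ if $S(C)\neq\emptyset$, in $\cO(|U|)$ time.
\end{lemma}
\begin{proof}
The $S(C)$-forks of $T_2$ are the internal nodes of $U$ whose two children both have a label of $S(C)$ below them, so one bottom-up pass over $U$ finds them.
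Now contract every edge of $U$ whose upper end is not such a fork.
This merges the $S(C^+)$-cells into the $S(C)$-cells, and so gives $\nxt[C,\cdot]$ and $T_2/S(C)$.

To find the candidates, let $p$ be the pivot of $C$.
We run the following procedure twice: with $G$ being the set of labels of $R(C)$ that are below $p$, and with $G$ being the rest of $R(C)$.
For each node $q$ of $U$ we need labels $\bin(q)$ and $\bout(q)$ of maximum $\score_{p,q}$ among the labels of $G$ that are, respectively, below $q$ and not below $q$.
If there is no such label, the value is undefined and is skipped in comparisons.

For a leaf $q$, we have $\bin(q)=q$ if $q\in G$, and $\bin(q)$ is undefined otherwise.
At the root of $U$, the value $\bout$ is undefined.
Now let $q$ have children $q_1$ and $q_2$, and split $G$ into three parts: the labels below $q_1$, those below $q_2$, and those not below $q$.
For $\ell$ below $q_i$, we have $\LCA(q_i,\ell)=q_i$ and $\LCA(q_{3-i},\ell)=\LCA(q,\ell)=q$.
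For $\ell$ not below $q$, these three lowest common ancestors coincide.
So on each part the functions $\score_{p,q}$, $\score_{p,q_1}$, and $\score_{p,q_2}$ differ by constants and have the same maximizers.
We can therefore take
\begin{align*}
  \bin(q)    &= \text{the better of $\bin(q_1)$ and $\bin(q_2)$ under $\score_{p,q}$},\\
  \bout(q_i) &= \text{the better of $\bout(q)$ and $\bin(q_{3-i})$ under $\score_{p,q_i}$}\qquad(i=1,2).
\end{align*}
We evaluate the first rule bottom-up and then the second top-down, in constant time per node.
\end{proof}

We compute $T_2/L$ and the $L$-cell of every node of $T_2$ directly in $\cO(n)$ time, and then apply Lemma~\ref{lem:build} on levels $h-1,\dots,0$ in turn.
Since $|U|$ is the length of the table being filled, the total time is $\cO(nbh)=\cO(nb\log_b n)$.
Together with Lemma~\ref{lem:query} and the reduction to scores in Section~\ref{sec:prelim}, this proves Theorem~\ref{thm:tradeoff}, and hence Theorem~\ref{thm:main}.

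\end{document}
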